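# A short proof that knots of high bridge distance have no exceptional or cosmetic surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Main Theorem of Blair, Campisi, Johnson, Taylor and Tomova on Dehn surgery and bridge distance, with all of its constants. The proof uses no generalized bridge splittings, no strong irreducibility, no handle addition, and no previously known bound on bridge distance.

## 1. Statements

Throughout, $L$ is a knot in a closed connected orientable 3-manifold $M$, and its exterior $N$ is irreducible and $\partial$-irreducible. *Surgery* means non-trivial Dehn surgery.

A *$(g,b)$-bridge surface* is a genus $g$ Heegaard surface of $M$ that cuts $L$ into $b\ge1$ trivial arcs on each side. We assume $b\ge3$ if $g=0$, and write $T$ for the part of the surface in $N$. Thus $\chi(T)=2-2g-2b\le-2$, with equality only for the twice-punctured torus. Let $\mathcal D_-$ and $\mathcal D_+$ be the sets of essential circles in $T$ that bound discs in $N$ below and above $T$. The *distance* $d$ of the bridge surface is the distance from $\mathcal D_-$ to $\mathcal D_+$ in the curve graph of $T$.

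As in [1], $b(L)$ is the least $b$ among bridge surfaces of minimal genus, and $d_{\mathcal C}(L)$ is the supremum of $d$ over the surfaces realizing it. (It is $-\infty$ if $M=S^3$ and $b(L)\le2$.)

**Theorem 1** ([1, Main Theorem]). *Let $M$ be irreducible.*

1. *If $M=S^3$, $b(L)\ge6$ and $d_{\mathcal C}(L)\ge3$, then $L$ has no reducible surgery.*
2. *If $M=S^3$, $b(L)\ge7$ and $d_{\mathcal C}(L)\ge3$, then $L$ has no toroidal surgery.*
3. *If $M=S^3$ and $d_{\mathcal C}(L)\ge5$, then $L$ has no lens space surgery.*
4. *If $M=S^3$ and $d_{\mathcal C}(L)\ge7$, then $L$ has no small Seifert fibered surgery.*
5. *If $M$ is hyperbolic and $d_{\mathcal C}(L)\ge13$, then every surgery on $L$ is hyperbolic.*
6. *If $M$ has Heegaard genus $g\ge1$ and $d_{\mathcal C}(L)\ge4g+5$, then every surgery on $L$ has Heegaard genus at least $g+1$.*
7. *If $d_{\mathcal C}(L)\ge7$, then no surgery on $L$ gives $S^3$.*

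We prove the following statement. In it, $M$ need not be irreducible and the bridge surface need not be minimal.

**Theorem 2.** *Let $L$ have a $(g,b)$-bridge surface of distance $d$, and let $M'$ be obtained by surgery on $L$.*

*(a) If $M'$ is reducible or toroidal, then $d\le8$. If also $d\ge3$, then $b\le5$ in the reducible case and $b\le6$ in the toroidal case.*

*(b) If $M'$ has a Heegaard surface of genus $k<g+b$, then*
$$d\le\max\left\{3k,\ 4+2\left\lfloor\frac{\max(1,2k)}{b}\right\rfloor\right\}.$$

**Theorem 2 implies Theorem 1.** Apply Theorem 2 to each bridge surface realizing $b(L)$. Items 1 and 2 follow from (a). Small Seifert fibered spaces have Heegaard genus at most 2 [4]. By geometrization, a non-hyperbolic $M'$ is reducible, toroidal or small Seifert fibered, and (a) covers the first two cases of item 5. The rest is (b):

| Item | Data | Bound |
|---|---|---|
| 3 | $g=0,\ b\ge3,\ k\le1$ | $d\le4$ |
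| 4 | $g=0,\ b\ge3,\ k\le2$ | $d\le6$ |
| 5 | $g\ge2,\ k\le2$ | $d\le12$ |
| 6 | $g\ge1,\ k\le g$ | $d\le4g+4$ |
| 7 | $k=0$ | $d\le6$ |

In every row $k<g+b$. ∎

### Previous work, and what is new

The only earlier proof of Theorem 1 that I know is in [1]; items 1 and 2 are also treated in [2]. That proof untelescopes a bridge surface for the dual knot, using the Taylor–Tomova thin position theorem. It then treats thin surfaces, strongly $\partial$-irreducible thick surfaces and cancellable thick surfaces separately, using a graphic and Jaco's handle addition theorem. Three alternatives remain, and these are handled by quoting two theorems from Tomova's long paper [14], including its main theorem.

The proof here needs none of those quoted theorems. There are three simplifications.

- Ordinary thin position of the dual knot is enough. It gives a surface to which a saddle count applies, unless the dual knot lies on the Heegaard surface.
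- If the dual knot lies on the Heegaard surface, then either $N$ contains a small essential surface, or a graph carrying $T$ can be pushed into one of the two handlebodies. A short direct argument (Proposition 9) handles the latter case. This step is the main new ingredient.
- Every distance estimate comes from one lemma about arbitrary surfaces (Lemma 5). It assumes no incompressibility or strong irreducibility of either surface.

Several ideas are borrowed. The two counts in Proposition 7 are those of [1, 2], which build on Bachman–Schleimer [3]. Proposition 10 adapts arguments of Gabai [6], Gordon–Luecke [7] and Rieck [12]. The inner/outer dichotomy in Proposition 9 is Johnson's spanning and splitting [10]. Lemma 4 is due to Masur–Minsky [11]. All of these are proved below in the form we need.

Besides routine cut-and-paste, the proof of Theorem 2 uses Cerf's description of generic paths of functions (stated in §2.2) and two classical facts.

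**(F1)** Let $X$ be a compact orientable irreducible 3-manifold, and let $S\subset\partial X$ be a compact connected surface other than a disc or sphere. If $\pi_1S\to\pi_1X$ is an isomorphism, then $(X,S)\cong(S\times I,S\times0)$ [8, Theorem 10.2].

**(F2)** An incompressible annulus in $T\times I$ with boundary in $T\times1$ is parallel into $T\times1$ [15, Corollary 3.2].

## 2. Preliminaries

### 2.1 Arcs and circles in $T$

A circle or proper arc in a surface is *trivial* if it cuts off a disc. It is *essential* if it is neither trivial nor a circle parallel to the boundary. A *core* of $T$ is a graph in the interior of $T$ whose complement is a collar of $\partial T$. A closed 1-manifold in $T$ misses some core if and only if it has no essential component.

**Lemma 3.** *Let $Y$ be a regular neighbourhood of a connected graph $G\subset T$, and suppose $Y$ contains an essential arc or circle of $T$. If no component of the frontier of $Y$ is essential, then $T$ is obtained from $Y$ by attaching discs and collars along these components. In particular $\chi(G)\le\chi(T)$.*

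*Proof.* Each frontier component cuts off a disc or a collar, and that piece cannot contain $Y$. ∎

For an essential circle $x$, put $\hat x=x$. For an essential arc $x$, the union of $x$ with the boundary circles it meets has Euler characteristic $-1$. By Lemma 3, its neighbourhood has an essential frontier circle. Choose one for each isotopy class of arcs and call it $\hat x$.

**Lemma 4.** *If $x,y$ are disjoint and essential, then $\operatorname{dist}(\hat x,\hat y)\le2$. If moreover no circle of $\partial T$ meets both, then $\operatorname{dist}(\hat x,\hat y)\le1$.*

*Proof.* The second claim is clear. In the remaining case, let $G$ be the union of $x$, $y$ and the boundary circles they meet, so $\chi(G)=-2$. The frontier of its neighbourhood $Y$ misses $\hat x$ and $\hat y$, so we are done if it has an essential component. If not, Lemma 3 shows that $T$ is a twice-punctured torus and $T\setminus Y$ is one collar. Then the ends of $x$ and $y$ alternate on one boundary circle. So $\hat x$ and $\hat y$ meet once, and the boundary of a neighbourhood of their union is essential. ∎

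### 2.2 The sweepout

Fix a flat metric on $\partial N$. There are spines $Z_-,Z_+$ of the two sides of $T$, each containing one meridian for each bridge arc, such that
$$N\setminus(Z_-\cup Z_+)=T\times(0,1)$$
and each $T_t=T\times\{t\}$ has geodesic boundary. We call $t$ the *height*. Three properties will be used.

- **(S1)** The circles $\partial T_t$ cover all of $\partial N$ except $2b$ meridians.
- **(S2)** $Z_-$ has an open edge $e_-$ dual to a compressing disc. Every neighbourhood of a point of $e_-$ contains a circle of $T_t$ belonging to $\mathcal D_-$, for all $t$ near $0$. The same holds for an edge $e_+\subset Z_+$, with $\mathcal D_+$ and $t$ near $1$.
- **(S3)** For any core $\Gamma$ of any $T_t$, the map $\pi_1\Gamma\to\pi_1N$ is onto, since loops can be pushed off $Z_\pm$.

Form $M'$ from $N$ by collapsing each geodesic of the surgery slope to a point. The image of $\partial N$ is the dual knot $K$, and a collar of $\partial N$ gives polar coordinates around $K$. So $\operatorname{int}N=M'\setminus K$, and $\partial N$ is the bundle of normal directions to $K$. Each circle of $\partial T_t$ covers $K$. A closed surface in $M'$ transverse to $K$ lifts to a surface in $N$ with geodesic boundary.

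Surfaces in $N$ are compact, orientable and properly embedded, with boundary empty or essential in $\partial N$. They have no disc components, since $\partial N$ is incompressible. Let $\chi_-(S)$ be the sum of $-\chi$ over the non-sphere components of $S$. Compression does not increase it. A surface is *essential* if it is connected, incompressible, and neither a sphere nor $\partial$-parallel.

Call $S$ *generic* if it has geodesic boundary, contains neither $e_-$ nor $e_+$, and the height function on $S\cap(T\times(0,1))$ has non-degenerate critical points at distinct heights. A meridional boundary circle is required to be a transverse intersection with some $T_t$, and is counted as a critical point.

Call a surface without meridional boundary *almost generic* if it is generic apart from at most one exception: a birth–death point, or two critical points at one height. By Cerf's theorem [5] (see [13] for its use with sweepouts), a product family of closed surfaces in $M'$ can be perturbed slightly so that every member transverse to $K$ lifts to an almost generic surface.

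### 2.3 Levels

A *level* of $S$ is a set $S\cap T_t$, viewed in $T$. For generic $S$, choose regular heights $t_0<\dots<t_r$ with at most one critical height between consecutive ones, and let $C_i$ be the level at $t_i$. By (S2) we may choose them so that $C_0$ misses a circle of $\mathcal D_-$ and $C_r$ misses a circle of $\mathcal D_+$.

At a critical height, either an inessential circle appears or disappears, or a band is attached. Since $S$ is two-sided, both ends of the band lie on the same side of the level. Hence:

> $(*)$ Each component of $C_i$ can be isotoped off any one of $C_{i-1}$, $C_i$, $C_{i+1}$.

Now let $S$ be almost generic. A birth–death point can be perturbed away without changing the regular levels up to isotopy. Two critical points at one height can be separated by a small perturbation, but this creates one new level $C_j$ that we do not control. We repair it in the two cases we need:

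- (i) $C_{j-1}$ contains an essential arc $c$;
- (ii) $S$ is closed, $\chi(T)<-2$, and $C_{j-1}$ contains an essential circle $c$.

We may take $C_{j-1},C_j,C_{j+1}$ in a thin neighbourhood of the original critical level. Let $G$ be the component of that critical level next to $c$. It has at most two 4-valent vertices, and $\chi(G)$ is half its number of endpoints minus its number of such vertices. So $\chi(G)\ge-1$ in case (i) and $\chi(G)\ge-2$ in case (ii).

In both cases $\chi(G)>\chi(T)$. By Lemma 3, some essential arc or circle $\gamma$ misses the thin neighbourhood, and in case (ii) it is a circle. Add $\gamma$ to $C_j$ and call it the *spare*. Property $(*)$ still holds.

## 3. Distance estimates

**Lemma 5.** *There are indices $p\le q$ and essential arcs or circles $x,y$ such that*
$$x\cap C_p=\emptyset,\quad \hat x\in\mathcal D_-,\qquad y\cap C_q=\emptyset,\quad \hat y\in\mathcal D_+,$$
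*with the following property. If $p<q$ and $p\le i\le q$, then every component of $S\cap T_{t_i}$ that is trivial in $S$ is a circle that is trivial in $T$.*

*Proof.* The displayed conditions can be met with $(p,q)=(0,r)$. Choose such a pair with $q-p$ minimal. Suppose $p<q$ and some component $c$ of $S\cap T_{t_i}$ violates the conclusion. Choose $c$ so that the disc $E$ it cuts off from $S$ is minimal. The interior of $E$ meets $T_{t_i}$ only in circles trivial in $T$. Remove them by disc swaps, so that $E$ lies on one side of $T_{t_i}$, say below.

If $c$ is a circle, it is not parallel to $\partial T$, because $\partial N$ is incompressible. So $c\in\mathcal D_-$.

If $c$ is an arc, the geodesic arc $E\cap\partial N$ crosses an annulus $A$ of $\partial N\setminus\partial T_{t_i}$. So $c$ joins distinct circles of $\partial T$. The frontier of a neighbourhood of $A\cup E$ below $T_{t_i}$ is a disc bounded by $\hat c$.

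In both cases $\hat c\in\mathcal D_-$. By $(*)$ we can replace $p$ by $\max(i,p+1)$, contradicting minimality. ∎

We keep the notation $p,q,x,y$ for the rest of this section. Let $\kappa(S)$ be the largest number of disjoint, non-trivial, pairwise non-parallel circles in $S$.

**Proposition 6.** *Suppose $S$ is closed or meridional, and every regular level contains an essential circle of $T$.*

*(a) If $S$ is generic, then $d\le\kappa(S)+2$.*

*(b) If $S$ is closed and almost generic, and $\chi(T)<-2$, then $d\le\kappa(S)+3$.*

*Proof.* Assume $d\ge3$, and let $\delta$ denote distance from $\mathcal D_-$. Every $C_i$ contains an essential circle, possibly the spare. Those in $C_p$ have $\delta\le1$, and those in $C_q$ have $\delta\ge d-1$. So $p<q$.

Choose an essential circle $c_1\subset C_p$. By $(*)$, for each $a=2,\dots,d-2$ some $C_i$ with $p<i<q$ contains a circle $c_a$ with $\delta(c_a)=a$. Discard the spare if it is among these $d-2$ circles. The rest are disjoint in $S$, and non-trivial in $S$ by Lemma 5. It remains to show that no two are parallel in $S$.

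Suppose $c_a$, with $a\ge2$, cobounds an annulus $A\subset S$ with another of them. Follow $A$ from $c_a$ to the first circle $c'$ of $A\cap(T_{t_p}\cup T_{t_q})$ that is non-trivial in $A$. If there is none, let $c'$ be the far end of $A$. Between $c_a$ and $c'$, the annulus meets $T_{t_p}\cup T_{t_q}$ only in circles trivial in $S$, and hence in $T$. Deleting the discs they bound leaves a planar surface in $T\times[t_p,t_q]$. So $c_a$ and $c'$ are homotopic, hence isotopic, in $T$. But $\delta(c')\ne a$, a contradiction. ∎

**Proposition 7.** *Let $S$ be almost generic, with $n\ge1$ non-meridional boundary circles. Suppose every arc of every regular level is essential in $T$. Put $\rho=2\chi_-(S)/n$. Then*
$$d\le4+2\lfloor\rho/b\rfloor.$$
*If $S$ is generic and $d\ge3$, then also $b\le4+\rho$.*

*Proof.* Consider a component $P$ of $S\cap(T\times[t_{i-1},t_i])$ that contains a saddle, where $p<i\le q$. Call the saddle *active* if $P\cap(T_{t_{i-1}}\cup T_{t_i})$ contains an arc and contains no circle trivial in $T$. Banding an arc to a trivial circle does not change its isotopy class. So between $C_p$ and $C_q$, arcs change their isotopy classes only at active saddles.

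An active saddle either turns two arcs into two arcs, or has one arc on one side and an arc and a circle on the other. In the double of $S$ along $\partial S$, its piece $P$ doubles to a four-holed sphere. These four-holed spheres have disjoint interiors, and their boundary circles are non-trivial by Lemma 5. Comparing Euler characteristics shows that *there are at most $\chi_-(S)$ active saddles*.

Each circle of $\partial T$ meets $\partial S$ in the same number $m\ge n$ of points. So $\partial S\cap(T\times(0,1))$ consists of $2bm$ segments, each crossing every $T_t$ once. An active saddle involves at most four segments. Hence some segment is involved in at most
$$\left\lfloor\frac{4\chi_-(S)}{2bm}\right\rfloor\le\lfloor\rho/b\rfloor$$
active saddles.

Let $c_i\subset C_i$ be the level arc ending on this segment. If $c_j$ is trivial, where $C_j$ is the new level of §2.3, replace it by the spare. This adds no change of isotopy class, since $c_j$ already differed from its neighbours. In the sequence $x,c_p,\dots,c_q,y$, all terms are essential and consecutive terms are disjoint up to isotopy. The isotopy class changes at most $\lfloor\rho/b\rfloor+2$ times. Lemma 4 now gives the first inequality.

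For the second, note that $C_p$ has $bm$ arcs. At most $2\chi_-(S)$ of them reach an active saddle, and the others survive to $C_q$ up to isotopy. A surviving arc $c$ must meet one of the at most four circles of $\partial T$ met by $x\cup y$. Otherwise $\hat x,\hat c,\hat y$ would give $d\le2$. So at most $4m$ arcs survive, and $bm\le2\chi_-(S)+4m$. ∎

**Corollary 8.** *Let $S\subset N$ be an essential surface.*

*(a) If $S$ has non-empty, non-meridional boundary, both conclusions of Proposition 7 hold.*

*(b) If $S$ is closed or meridional, then $d\le\kappa(S)+2$.*

*(c) If $S$ is a torus, then $d\le2$.*

*Proof.* Make $S$ generic.

(a) Suppose a regular level has a trivial arc. An outermost one cuts a disc from $T_t$. Since $S$ is incompressible, disc swaps make the interior of this disc miss $S$. Its arc on $\partial N$ crosses an annulus of $\partial N\setminus\partial S$, and joins distinct circles of $\partial S$ because $S$ is two-sided. So $S$ is $\partial$-compressible. This is impossible for an essential surface in an irreducible manifold with torus boundary. Hence Proposition 7 applies.

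(b) Suppose $S$ misses a core of some $T_t$. By (S3) and van Kampen's theorem, $S$ separates, and $\pi_1S\to\pi_1X$ is an isomorphism for the side $X$ not containing the core. By (F1), $S$ is $\partial$-parallel, a contradiction. So every regular level contains an essential circle, and Proposition 6(a) applies.

(c) If $p=q$, an essential circle of $C_p$ gives $d\le2$. Let $p<q$. A circle of $S\cap(T_{t_p}\cup T_{t_q})$ is trivial in $S$ exactly when it is trivial in $T$. Remove these circles by innermost disc isotopies. Now $S\cap(T\times[t_p,t_q])$ consists of incompressible annuli. Use (F2) to push out those with both ends at the same height.

These isotopies only delete circles from $C_p$ and $C_q$. By the proof of (b), an essential circle of $C_p$ remains. An annulus in $T\times[t_p,t_q]$ joins it to a circle of $C_q$. So it is within distance 1 of both $\hat x$ and $\hat y$. ∎

## 4. Handlebodies that contain a core

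**Proposition 9.** *Suppose a handlebody $H\subset\operatorname{int}N$ of genus $k<g+b$ contains a core $\Gamma$ of some $T_t$ in its interior. Then $d\le3k$.*

*Proof.* By (S3), $\pi_1H$ maps onto $\pi_1N$, which contains $\mathbb Z^2$. So $k\ge2$. Hence $g+b\ge3$ and $\chi(T)\le-4$.

Choose a spine of $H$ that misses $\Gamma$. Its complement in $H$ is a product family of surfaces $F_s$, $0<s\le1$, which bound nested handlebodies $H_s$. Perturb so that every $F_s$ is almost generic.

Call $s$ *inner* if some $T_t$ has a core in $\operatorname{int}H_s$, and *outer* if some $T_t$ has a core disjoint from $H_s$. Both conditions are open. The graph $\Gamma$ shows that $s$ is outer near $0$ and inner near $1$.

We claim that no $s$ is both. Granting this, some $s$ is neither, by connectedness. Then $F_s$ meets every core of every $T_t$, so each of its regular levels contains an essential circle. Since $\kappa(F_s)=3k-3$, Proposition 6(b) gives $d\le3k$.

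To prove the claim, suppose $F_s$ separates cores $\Gamma_u\subset T_u$ and $\Gamma_v\subset T_v$. Moving $u$ and $v$ slightly, and relabelling if necessary, we may assume that $u<v$ and that both heights are regular. All circles of $F_s\cap(T_u\cup T_v)$ are inessential in $T$, because they miss the cores. Surger $F_s$ along the trivial ones, innermost first, to get a closed surface $F$ with $\chi_-(F)\le2k-2$.

The surgeries miss the cores. So an arc in $T\times[u,v]$ from $\Gamma_u$ to $\Gamma_v$ crosses $F$ an odd number of times. It therefore crosses some component $Q$ of $F\cap(T\times[u,v])$ an odd number of times.

The circles of $\partial Q$ are parallel to meridians of $L$. They are thus non-trivial in $\pi_1N$, and so in $F$. Hence $-\chi(Q)\le2k-2$.

Now slide $\partial Q$ into $\partial T\times[u,v]$ across the collars $T_u\setminus\Gamma_u$ and $T_v\setminus\Gamma_v$, and project to $T$. This gives a map $(Q,\partial Q)\to(T,\partial T)$ of odd degree. So $\partial Q\ne\emptyset$, and $H_1(Q;\mathbb Q)\to H_1(T;\mathbb Q)$ is onto. Therefore
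$$2g+2b-2=-\chi(T)\le-\chi(Q)\le2k-2,$$
contradicting $k<g+b$. ∎

## 5. Thin position of the dual knot

**Proposition 10.** *Let $\Sigma$ be a genus $k$ Heegaard surface of $M'$, and suppose $K$ is not isotopic into $\Sigma$. Then $N$ contains a connected surface of genus $k$, with $n\ge2$ boundary circles, that satisfies the hypotheses of Proposition 7.*

*Proof.* Identify the complement of spines of the two handlebodies with $\Sigma\times\mathbb R$. Let $h$ be the projection to $\mathbb R$, and put $\Sigma_s=h^{-1}(s)$. Consider knots in $\Sigma\times\mathbb R$, isotopic in $M'$ to $K$, on which $h$ is Morse with distinct critical values. For such a knot, let $n$ be the largest number of points in which it meets a $\Sigma_s$. The values $s$ attaining $n$ form $\nu$ open intervals, each running from a minimum of the knot to a maximum.

Minimize $(n,\nu)$ lexicographically. By moving the product structure, we may assume that $K$ itself is the minimizer. After a perturbation, each $\Sigma_s$ transverse to $K$ lifts to an almost generic surface $S_s\subset N$. Let $J$ be one of the $\nu$ intervals.

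An *upper cap* at $s\in J$ is a disc in some $T_t$ bounded by two arcs $\beta$ and $\alpha$, where:

- $\beta$ is a component of $S_s\cap T_t$ along which the intersection is transverse;
- $\alpha\subset\partial T_t$, and $h>s$ on the interior of $\alpha$.

The interior of the disc may meet $S_s$. Define *lower caps* in the same way, with $h<s$. Caps persist under small changes of $s$ and $t$.

*There is an upper cap when $s$ is near the top of $J$.* At the corresponding maximum of $K$, the function $h$ strictly decreases in an open half-circle of normal directions. By (S1), one of these directions is a point $w$ of some $\partial T_t$. Then $h|_{\partial T_t}$ has a non-degenerate maximum at $w$, and $h$ strictly decreases into $T_t$ there. So the nearby level arcs of $h|_{T_t}$ cut off upper caps. Symmetrically, there is a lower cap when $s$ is near the bottom of $J$.

*No $s\in J$ has both kinds of cap.* Otherwise we may take the two caps in different surfaces $T_t$. Write their boundaries as $\alpha_\pm\cup\beta_\pm$. In $M'$ the caps are embedded discs, meeting $K$ in a component $\alpha_+$ of $K\cap\{h\ge s\}$ and a component $\alpha_-$ of $K\cap\{h\le s\}$. They meet each other only at common endpoints of $\alpha_+$ and $\alpha_-$. Isotope $K$ across both discs, replacing $\alpha_\pm$ by $\beta_\pm\subset\Sigma_s$.

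- If the arcs share both endpoints, the new knot lies in $\Sigma_s$, contrary to hypothesis.
- If they share one endpoint, tilt $\beta_+\cup\beta_-$ to make it monotone.
- If they share none, turn $\beta_+$ into one maximum just below $s$, and $\beta_-$ into one minimum just above $s$.

In the last two cases the new knot meets each $\Sigma_{s'}$ with $s'\in J$ at most $n-2$ times. Outside $J$ it is a subset of the old knot, and over each of the other intervals only whole strands have been deleted. So $(n,\nu)$ has decreased, a contradiction.

Since $J$ is connected, some $s\in J$ has no cap. An outermost trivial arc in a regular level of $S_s$ would cut off a cap. So every arc of every regular level of $S_s$ is essential in $T$. ∎

## 6. Proof of Theorem 2

**(a)** Choose a reducing sphere, respectively an incompressible torus, in $M'$ that meets $K$ in the least possible number $n$ of points. By minimality it gives an essential surface $S\subset N$.

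If $n=0$, then $S$ is a torus, because $N$ is irreducible. Corollary 8(c) gives $d\le2$.

If $n>0$, then $\rho=2(n-2)/n<2$ for the sphere and $\rho=2$ for the torus. Corollary 8(a) gives $d\le8$. When $d\ge3$ it also gives $b\le5$ and $b\le6$ respectively.

**(b)** Let $\Sigma$ be the Heegaard surface. If $K$ is not isotopic into $\Sigma$, Proposition 10 gives a surface with $n\ge2$ and
$$\rho=2+\frac{4(k-1)}{n}.$$
This is at most $2k$ if $k\ge1$, and less than $2$ if $k=0$. So $\lfloor\rho/b\rfloor\le\lfloor\max(1,2k)/b\rfloor$, and Proposition 7 gives the bound.

Otherwise, isotope $\Sigma$ to contain $K$. Cutting $\Sigma$ along $K$ gives a surface $R\subset N$ with two boundary circles, which may or may not be meridians of $L$. It has no disc or sphere components, so $k\ge1$ and $\chi_-(R)=2k-2$. Compress $R$ in $N$ as far as possible, and call the result $R'$. There are three cases.

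*Case 1: $R'$ has an essential component with non-empty, non-meridional boundary.* Either this component contains both boundary circles, or there are two essential components with one each. In both situations one of them has $\rho\le2k-2$. Corollary 8(a) gives the bound.

*Case 2: $R'$ has an essential component $S$ that is closed or meridional.* For a torus or annulus, $\kappa(S)=1$. Otherwise $\kappa(S)=\frac32\chi_-(S)+\frac12|\partial S|$. So $\kappa(S)\le3k-2$, and Corollary 8(b) gives $d\le3k$.

*Case 3: every component of $R'$ is a sphere or is $\partial$-parallel.* Let $\Gamma$ be a core of some $T_t$. Each component of $R'$ cuts off a ball or a product region. Push $\Gamma$ just outside each of these regions in turn. No push creates an intersection with another component, so afterwards $\Gamma$ misses $R'$.

The surface $R$ is recovered from $R'$ by successively attaching tubes along arcs, and a graph can be pushed off a neighbourhood of an arc. So $\Gamma$ can be isotoped in $\operatorname{int}N$ to miss $R$.

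Now $\Gamma$ lies in one of the two open handlebodies of $M'\setminus\Sigma$, and both of them lie in $\operatorname{int}N$. Shrink that handlebody slightly and undo the ambient isotopy. This gives a genus $k$ handlebody in $\operatorname{int}N$ whose interior contains the original $\Gamma$. By Proposition 9, $d\le3k$. ∎

This completes the proof of Theorem 1.

## 7. Two further consequences

Corollary 8(a), applied to a minimal genus Seifert surface, recovers the other headline result of [1]: if $L$ is null-homologous with Seifert genus $g(L)$, and $d\ge3$, then $b\le4g(L)+2$.

Theorem 2 also determines the Heegaard genus of every surgery when $d$ is large.

**Corollary 11.** *If $d>4(g+b)$, or if $g=0$ and $d>3b-3$, then every surgery on $L$ has Heegaard genus exactly $g+b$.*

*Proof.* Tubing $T$ along the $b$ upper arcs gives a Heegaard surface of $N$ of genus $g+b$. So every surgery has genus at most $g+b$. Theorem 2(b) excludes smaller genus. ∎

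Since $d$ can be arbitrarily large for fixed $(g,b)$ [9], the hypothesis $k<g+b$ in Theorem 2(b) cannot be dropped. The auxiliary Theorems 8.1 (second part), 8.2 and 8.3(4) in the arXiv version of [1] are stated without such a restriction, and the tubed surface shows that they need one. As the table in §1 shows, the restriction holds in every case that Theorem 1 requires.
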